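\documentclass{amsproc}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\vol{{\rm vol}}
\def\conv{{\rm conv}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Treutlein's Theorem]
{A Short Proof of Treutlein's Theorem on\\
Lattice Polytopes Without Interior Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Treutlein says that, with finitely many exceptions, a
3-dimensional lattice polytope without interior lattice points is a Cayley
polytope or has a projection onto the double unimodular 2-simplex.
We give a short, self-contained proof. Its main step uses only the pigeonhole
principle and the identity $\frac12+\frac13+\frac16=1$.
The argument extends to the theorem of Nill and Ziegler in arbitrary dimension.
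\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be a lattice polytope, by which we mean an $n$-dimensional
polytope with vertices in $\Z^n$. We write $P^\circ$ for its interior and
$\vol(P)$ for its Euclidean volume, and we call $P$ \emph{hollow} if
$P^\circ\cap\Z^n=\emptyset$. Two lattice polytopes are equivalent, $P\cong Q$,
if they differ by an affine unimodular transformation. Finiteness statements
about equivalence classes reduce to volume bounds by \cite[Theorem 2]{LZ}:

\begin{theorem}[Lagarias, Ziegler]
\label{LZ}
For given $n$ and $C$, the lattice polytopes $P\subset\R^n$ with
$\vol(P)\leq C$ form finitely many equivalence classes.
\end{theorem}

Put $\Delta_n:=\conv(0,e_1,\ldots,e_n)$. A \emph{projection} is an affine map
$\pi:\R^n\to\R^m$ with $\pi(\Z^n)=\Z^m$, and a \emph{Cayley polytope} is a
lattice polytope having a projection onto $\Delta_1$.

\medskip

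It is classical that $2\Delta_2$ is, up to equivalence, the only hollow lattice
polygon which is not a Cayley polytope \cite{Ar,Ra}. In dimension 3, Howe showed
that a lattice polytope containing no lattice points besides its vertices is a
Cayley polytope \cite{Sca}. Confirming a conjecture of Batyrev, Treutlein
\cite[Theorem 1.3]{Tr} extended this to hollow polytopes. We prove his theorem
with an explicit volume bound:

\begin{theorem}[Treutlein]
\label{Main}
Every hollow lattice polytope $P\subset\R^3$ is a Cayley polytope, has a
projection onto $2\Delta_2$, or satisfies $\vol(P)\leq216$. In particular, up to
equivalence only finitely many are of neither of the first two kinds.
\end{theorem}

Treutlein's proof is a case analysis which starts from Howe's theorem and also
uses Hensley's volume bound \cite{He}. He conjectured the following
generalization, which was proved in \cite{NZ}:

\begin{theorem}[Nill, Ziegler]
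\label{NZ}
Let $n\geq2$. Outside finitely many equivalence classes, every hollow lattice
polytope in $\R^n$ has a projection onto a hollow lattice polytope in
$\R^{n-1}$.
\end{theorem}

The argument of Nill and Ziegler is the shortest route to Theorem \ref{Main}
known to us. It combines two substantial results. The first is a projection
theorem for convex bodies due to Kannan and Lov\'asz \cite[Corollary 3.8]{KL}.
The second is Pikhurko's theorem \cite[Theorem 4]{Pi} that a lattice polytope
which is not hollow contains a lattice point uniformly far from all of its
facets. With the help of computer estimates from \cite{Pi}, they obtain the
volume bound $4106$ for $n=3$.

The optimal bound is $6$: by the classification of Averkov, Wagner and
Weismantel \cite{AWW} and the computer-assisted work of Averkov, Kr\"umpelmann
and Weltge \cite{AKW}, each exception lies in one of twelve explicit polytopes.
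Our argument does not recover this list.

\medskip

The proof below uses none of these results on hollow polytopes or central
lattice points. A polytope of large volume contains a long segment in a lattice
direction, and we project along it. If the image has an interior lattice point,
we write that point as a convex combination of the image of the segment and two
vertices. Only the \emph{first} of the three coefficients has to be large, and
it can be doubled or tripled until it is.

Several ingredients have a history. The long segment comes from Blichfeldt's
principle \cite{Bl}, and projecting along such a direction goes back at least to
\cite{KL}. The closest earlier argument is in \cite[Section 3]{AWW}, where a long
\emph{lattice} segment is projected and its image is made a vertex of a lattice
simplex with one interior lattice point. Hensley's estimates for this simplex
then bound the number of lattice points of a maximal hollow polytope, and his
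volume bound is needed in a further step. Jumping from one lattice point to
another is Hensley's idea \cite{He}. The two jumps that we use appear in
\cite[Section 3]{Pi}, and a lower bound for a single barycentric coordinate in a
lattice simplex, with constant $\frac16$ for triangles, is due to Lawrence
\cite{La} (see \cite[Section 7]{Pi}).

Our simplification is to apply the jumps to a triangle whose apex is \emph{not}
required to be a lattice point. The apex can then be supplied by Blichfeldt's
principle, so the volume is bounded directly, and neither central points nor
minimal simplices are needed.

\medskip

Section \ref{classical} gives the standard short proofs of Theorem \ref{LZ} and
of the result on polygons, so that Theorem \ref{Main} is proved from scratch. The
main step is Proposition \ref{large}. Section \ref{any}, which is not needed for
Theorem \ref{Main}, derives Theorem \ref{NZ} in the same way.

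\section{Small Lattice Polytopes and Hollow Polygons}
\label{classical}

\begin{proof}[Proof of Theorem \ref{LZ}]
Among the simplices spanned by vertices of $P$ choose one of largest volume, and
translate it to $\conv(0,v_1,\ldots,v_n)$. As
$1\leq|\det(v_1,\ldots,v_n)|\leq n!\,C$, passing to the Hermite normal form
leaves finitely many possibilities for $(v_1,\ldots,v_n)$. If $\sum t_jv_j$ is a
vertex of $P$, exchanging $v_i$ for it multiplies the volume of the simplex by
$|t_i|$, so $|t_i|\leq1$. Hence $P$ lies in one of finitely many
parallelepipeds, and each of these contains finitely many lattice points.
\end{proof}

\begin{prop}
\label{polygon}
A hollow lattice polygon $Q$ is a Cayley polytope or equivalent to $2\Delta_2$.
\end{prop}

\begin{proof}
Choose coordinates such that $\conv(0,le_1)$ is an edge of maximal lattice length
$l$ and $Q\subset\{X_2\geq0\}$. Let $c=(k,h)$ be a vertex with $h$ maximal. If
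$h=1$, then $X_2$ projects $Q$ onto $\Delta_1$. So let $h\geq2$.

The line $X_2=1$ meets the triangle $T:=\conv(0,le_1,c)$ in a segment $I$ with
left endpoint $(k/h,1)$ and length $l(h-1)/h$. Thus $I$ contains the lattice point
$(\lceil k/h\rceil,1)$. This point of $T$ is not a vertex of $T$, hence not a
vertex of $Q$, so it lies inside an edge of $Q$. Therefore $l\geq2$, and $I$ has
length at least $1$. Since $Q$ is hollow, there is no lattice point in the
relative interior of $I$. So $I$ has length $1$ and integral endpoints, which
means that $l=h=2$ and $k$ is even. Hence $T\cong2\Delta_2$. The midpoints of the
edges of $T$ are lattice points and must lie on the boundary of $Q$. So each edge
of $T$ spans a supporting line of $Q$, and $Q=T$.
\end{proof}

\section{Hollow Lattice Polytopes of Large Volume}

\begin{prop}
\label{large}
A hollow lattice polytope $P\subset\R^3$ with $\vol(P)>6^3$ has a projection onto
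a hollow lattice polygon.
\end{prop}

\begin{proof}
Since $\vol(P^\circ)>6^3$, the map $P^\circ\to\R^3/6\Z^3$ is not injective. So
there are distinct points $x,y\in P^\circ$ with $y-x\in6\Z^3$. After a unimodular
change of coordinates, $y=x+le_3$ with $l\geq6$. Let $\pi:\R^3\to\R^2$ forget the
last coordinate. We claim that the lattice polygon $\pi(P)$ is hollow.

\medskip

Suppose that it has an interior lattice point. This point lies in a triangle
spanned by $\pi(x)$ and an edge of $\pi(P)$, but not on that edge. Hence there are
vertices $a,b$ of $P$ and a convex combination
\begin{equation}
\label{p}
p=\lambda x+\alpha a+\beta b
\qquad\text{with}\quad \lambda>0\quad\text{and}\quad\pi(p)\in\Z^2.
\end{equation}
If $\lambda<\frac16$, then $\alpha+\beta>\frac12+\frac13$. So one of
$\alpha,\beta$ is at least $\frac12$, or both are at least $\frac13$.
Accordingly, one of the points
\begin{align*}
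2p-a&=2\lambda x+(2\alpha-1)a+2\beta b,\\
2p-b&=2\lambda x+2\alpha a+(2\beta-1)b,\\
3p-a-b&=3\lambda x+(3\alpha-1)a+(3\beta-1)b
\end{align*}
is again a convex combination as in \eqref{p}, with $\lambda$ at least doubled.
Repeating this finitely often, we may assume $\lambda\geq\frac16$.

\medskip

As $x,y\in P^\circ$ and $\lambda>0$, both $p$ and
$p+\lambda le_3=\lambda y+\alpha a+\beta b$ lie in $P^\circ$. The closed segment
joining them lies over $\pi(p)\in\Z^2$ and has length $\lambda l\geq1$. So it
contains a lattice point, although $P$ is hollow. This contradiction proves the
claim.
\end{proof}

\begin{rem}
The condition $l\geq6$ in this argument cannot be weakened. The simplex
$\conv(0,2e_1,3e_2,6e_3)$ is hollow, and its interior contains vertical segments
of every length less than $6$, but its image under $\pi$ has the interior lattice
point $(1,1)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Main}]
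If $\vol(P)>216$, then $P$ has a projection onto a hollow lattice polygon by
Proposition \ref{large}, and hence onto $\Delta_1$ or $2\Delta_2$ by Proposition
\ref{polygon}. By Theorem \ref{LZ}, the polytopes with $\vol(P)\leq216$ form
finitely many equivalence classes.
\end{proof}

\section{Hollow Lattice Polytopes of Any Dimension}
\label{any}

In higher dimensions only the list of jumps has to change. It is provided by a
qualitative form of the approximation lemma of Hensley \cite{He} and of Lagarias
and Ziegler \cite[Lemma 2.1]{LZ}.

\begin{prop}
\label{jump}
For each $k\geq1$ there is a $\delta_k>0$ with the following property. If
$\alpha\in\Delta_k$ and $\sum\alpha_i>1-\delta_k$, then there are integers
$m_1,\ldots,m_k\geq0$ with sum $m\geq1$ such that $(m+1)\alpha_i\geq m_i$ for
all $i$.
\end{prop}

\begin{proof}
Let $U$ be the set of all $\alpha\in\Delta_k$ for which there are integers
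$m_i\geq0$ with sum $m\geq1$ such that $(m+1)\alpha_i>m_i$ whenever $m_i>0$. It
is open in $\Delta_k$, so by compactness it suffices to show that $U$ contains
the facet $\sum\alpha_i=1$.

Given $\alpha$ in this facet, choose $0<\eta<\frac1k$ smaller than every nonzero
$\alpha_i$. Dirichlet's approximation theorem gives integers $m\geq1$ and $m_i$
with $|m\alpha_i-m_i|<\eta$ for all $i$. Then $m_i\geq0$ and $\sum m_i=m$. If
$m_i>0$, then $\alpha_i\neq0$, and so $m_i<m\alpha_i+\eta<(m+1)\alpha_i$. Thus
$\alpha\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NZ}]
Fix an integer $N\geq1/\delta_{n-1}$. By Theorem \ref{LZ} it suffices to treat
hollow $P$ with $\vol(P)>N^n$. As in Proposition \ref{large}, we may assume that
$P^\circ$ contains points $x$ and $x+le_n$ with $l\geq N$. Let $\pi$ forget the
last coordinate, and suppose that $\pi(P)$ has an interior lattice point. This
point lies in a pyramid with apex $\pi(x)$ over a facet of $\pi(P)$, but not in
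that facet. Carath\'eodory's theorem, applied to the facet, gives vertices
$a_1,\ldots,a_{n-1}$ of $P$ and a convex combination
$$p=\lambda x+\sum_{i=1}^{n-1}\alpha_ia_i
\qquad\text{with}\quad\lambda>0\quad\text{and}\quad\pi(p)\in\Z^{n-1}.$$
As long as $\lambda<\delta_{n-1}$, Proposition \ref{jump} allows us to replace $p$
by $(m+1)p-\sum m_ia_i$. This is a convex combination of the same kind, with
$\lambda$ multiplied by $m+1\geq2$. So we may assume $\lambda\geq\delta_{n-1}$.
The segment from $p$ to $p+\lambda le_n$ then lies in $P^\circ$ and has length at
least $1$, so it contains a lattice point. This is a contradiction, and $\pi(P)$
is hollow.
\end{proof}

\begin{thebibliography}{AWW}

\bibitem[Ar]{Ar}
J.~R. Arkinstall, \emph{Minimal requirements for Minkowski's theorem in the plane
I}, Bull. Austral. Math. Soc. \textbf{22} (1980), 259--274.

\bibitem[AKW]{AKW}
G.~Averkov, J.~Kr\"umpelmann and S.~Weltge, \emph{Notions of maximality for
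integral lattice-free polyhedra: the case of dimension three}, Math. Oper. Res.
\textbf{42} (2017), 1035--1062.

\bibitem[AWW]{AWW}
G.~Averkov, C.~Wagner and R.~Weismantel, \emph{Maximal lattice-free polyhedra:
finiteness and an explicit description in dimension three}, Math. Oper. Res.
\textbf{36} (2011), 721--742.

\bibitem[Bl]{Bl}
H.~F. Blichfeldt, \emph{A new principle in the geometry of numbers, with some
applications}, Trans. Amer. Math. Soc. \textbf{15} (1914), 227--235.

\bibitem[He]{He}
D.~Hensley, \emph{Lattice vertex polytopes with interior lattice points}, Pacific
J. Math. \textbf{105} (1983), 183--191.

\bibitem[KL]{KL}
R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex
bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.

\bibitem[LZ]{LZ}
J.~C. Lagarias and G.~M. Ziegler, \emph{Bounds for lattice polytopes containing a
fixed number of interior points in a sublattice}, Canad. J. Math. \textbf{43}
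(1991), 1022--1035.

\bibitem[La]{La}
J.~Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional
torus}, Applied Geometry and Discrete Mathematics, DIMACS Ser. Discrete Math.
Theoret. Comput. Sci. \textbf{4}, Amer. Math. Soc., 1991, 433--441.

\bibitem[NZ]{NZ}
B.~Nill and G.~M. Ziegler, \emph{Projecting lattice polytopes without interior
lattice points}, Math. Oper. Res. \textbf{36} (2011), 462--467.

\bibitem[Pi]{Pi}
O.~Pikhurko, \emph{Lattice points in lattice polytopes}, Mathematika \textbf{48}
(2001), 15--24. Section numbers refer to arXiv:math/0008028.

\bibitem[Ra]{Ra}
S.~Rabinowitz, \emph{A census of convex lattice polygons with at most one
interior lattice point}, Ars Combin. \textbf{28} (1989), 83--96.

\bibitem[Sca]{Sca}
H.~E. Scarf, \emph{Integral polyhedra in three space}, Math. Oper. Res.
\textbf{10} (1985), 403--438.

\bibitem[Tr]{Tr}
J.~Treutlein, \emph{3-dimensional lattice polytopes without interior lattice
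points}, arXiv:0809.1787 (2008).

\end{thebibliography}

\end{document}
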